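\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\lead}[1]{\medskip\noindent{\it #1.}\ }

\begin{document}
\begin{center}
{\Large\bf CONSTRAINED DYNAMICAL SYSTEMS: EXACT SEPARATION OF FIRST- AND
SECOND-CLASS CHAINS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The constraints of a regular Dirac system can be arranged in first- and
second-class chains whose Poisson brackets are canonical on the constraint
surface. We find necessary and sufficient rank conditions for this structure
to hold identically near a point of that surface. Under these conditions a
canonical transformation turns the constraints of every stage into coordinates
and splits the Hamiltonian exactly into its physical part and standard
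quadratic forms. We also determine all collections of chain lengths for which
the conditions are automatic.
\end{abstract}

PACS number(s): 45.20.Jj, 11.10.Ef, 11.15.-q

\section{Introduction}
Dirac's Hamiltonian formalism \cite{Dirac} sorts constraints in two ways: by
the stage of the consistency procedure at which they appear, and by their
class. The stages govern the form of gauge transformations, and the classes
govern reduction and quantization. It is therefore desirable to have one set of
constraints adapted to both. Following earlier work \cite{BGPR,CML}, Chitaia,
Gogilidze and Surovtsev \cite{CGS} constructed such a canonical set within the
original Dirac scheme. It consists of first-class chains, single second-class
chains of even length and doubled second-class chains of odd length. Loran and
Shirzad \cite{LS} gave another construction, and Gitman and Tyutin \cite{GT1}
proved a general reorganization theorem under explicit rank assumptions. In all
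these results the canonical bracket relations hold modulo constraints. Exact
relations are provided by the Shanmugadhasan transformation
\cite{Shan,GTbook}, but that transformation is not required to respect the
individual stages. For quadratic theories, Gitman and Tyutin \cite{GT2} found
``superspecial'' canonical variables in which the first-class chains are
coordinates and the physical, first-class and second-class sectors decouple.
For nonquadratic theories they identify the chains with these coordinates up to
higher-order terms. Related normal forms are known for symmetric/skew matrix
pencils \cite{Thompson}, for linear self-adjoint differential-algebraic
equations \cite{KM} and, without a symplectic structure, for nonlinear control
systems and differential-algebraic equations \cite{JR,CR}.

In this paper we determine when a nonlinear system has a canonical set that is
exact and respects all stages. Theorem 1 gives a necessary and sufficient
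condition, which involves only the ranks of two bracket matrices at each stage.
The same condition makes the whole system a direct sum of an unconstrained
system and linear chains, with no remainder. Theorem 2 assumes only the usual
regularity of the Dirac procedure. It shows that the short chains always split
off exactly, and it lists the chain lengths for which the entire system always
does. For every other list of lengths we construct a counterexample.

The two elementary steps of our procedure come from the Faddeev--Jackiw
reduction \cite{FJ}, as analysed by Garc\'{\i}a and Pons \cite{GP}. That
reduction discards variables. We retain them, carry out each step by a
canonical transformation of the full phase space, and express its hypotheses in
terms of the Dirac constraints of the original system. The resulting criterion
is a Hamiltonian counterpart of the Jakubczyk--Respondek criterion for feedback
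linearization \cite{JR}.

\section{Exact Separation and Classification of Constraint Chains}

We consider finitely many degrees of freedom and no explicit time dependence.
Functions and maps are germs at a base point $x_0$, and are either all smooth
or all real analytic. We use $\{q,p\}=1$ and write $(f_1,f_2,\ldots)$ for the
ideal generated by $f_1,f_2,\ldots$. An ideal is {\it effective} if it has
generators that vanish at $x_0$ and have independent differentials there. It
then consists of all functions vanishing on a submanifold.

A {\it system} $\cS$ consists of a phase space with symplectic form $\omega$, a
Hamiltonian $H$, and an effective ideal $I_1=(\phi_\alpha)$ of primary
constraints. Two systems are {\it equivalent}, $\cS\simeq\cS'$, if a canonical
transformation identifies their primary ideals and identifies their
Hamiltonians modulo that ideal. Thus only primary constraints may be added to
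$H$, which amounts to redefining the multipliers in
$H_T=H+u^\alpha\phi_\alpha$.

The constraints of the first $k$ stages form the ideal $I_k$, where
\begin{equation}\label{dirac}
N_k=\{f\in I_k:\ \{f,I_1\}\subset I_k\},\qquad
I_{k+1}=I_k+(\{N_k,H\}).
\end{equation}
Equivalences preserve these ideals. If $I_k$ is effective, we denote its zero
set by $\Sigma_k$. For effective $I_j,I_k$ with $j\le k$ we introduce the
condition
\[
C(j,k):\qquad \mathrm{rank}\,\|\{I_j,I_k\}\|\ \mbox{ is constant on }\Sigma_k .
\]
The matrix is formed from any generators of the two ideals. Its rank on
$\Sigma_k$ does not depend on their choice.

If $I_k$ is effective, then $C(1,k)$ holds if and only if $I_k$ has independent
generators $(n_\mu,e_a)$ such that $n_\mu\in N_k$ and the matrix
$\{e_a,\phi_\alpha\}(x_0)$ has independent rows. A combination
$a^\mu n_\mu+b^ae_a$ then belongs to $N_k$ exactly when all $b^a\in I_k$.
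Hence
\begin{equation}\label{rule}
I_{k+1}=I_k+(\{n_\mu,H\}).
\end{equation}
This is Dirac's rule: conservation of the $e_a$ fixes multipliers, and
conservation of the $n_\mu$ gives new constraints.

We call a system {\it regular} if every $I_k$ is effective and every $C(1,k)$
holds. This is the usual requirement for the Dirac procedure to be applicable
(compare \cite{GT1}). For a regular system let $c_k$ be the codimension of
$\Sigma_k$ and $\rho_k$ the rank in $C(1,k)$, with $c_0=\rho_0=0$. Put
\begin{equation}\label{type}
d_k=c_k-c_{k-1},\qquad s_k=\rho_k-\rho_{k-1},\qquad f_k=d_k-d_{k+1}-s_k .
\end{equation}
Each chain contributes one constraint to each stage it reaches, and each
second-class chain ends by fixing one multiplier. So $f_\ell$ and $s_\ell$ are
the numbers of first- and second-class chains of length $\ell$ in
\cite{CGS,GT1}, where length means the number of constraints. We call the list
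$(f_\ell,s_\ell)$ the {\it type} of the system.

\lead{The blocks} The first-class block $F_\ell$ has canonical coordinates
$(Q^k,\Phi^k)$, $k=1,\ldots,\ell$, with $\{Q^j,\Phi^k\}=\delta^{jk}$. Its
primary constraint is $\Phi^1$ and its Hamiltonian is
\begin{equation}\label{HF}
H_F=-\sum_{k=1}^{\ell-1}Q^k\Phi^{k+1}.
\end{equation}
For the second-class block $S_\ell(B)$ we take $B=\pm1$ if $\ell$ is even, and
$B=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if $\ell$ is
odd, so that $B^T=(-1)^\ell B$. Its coordinates are $\Psi^1,\ldots,\Psi^\ell$.
Each has one component for even $\ell$ and two components, forming a doubled
chain, for odd $\ell$. The primary constraints are the components of $\Psi^1$,
and
\begin{gather}
\{\Psi^j_a,\Psi^k_b\}=(-1)^{j-1}\delta_{j+k,\ell+1}B_{ab},\label{PBS}\\
H_S=\frac12\sum_{k=2}^{\ell}(-1)^{\ell-k}(\Psi^k)^TB^{-1}\Psi^{\ell+2-k}.
\label{HS}
\end{gather}
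For $k\ge2$ we have
$\partial H_S/\partial\Psi^k=(-1)^{\ell-k}B^{-1}\Psi^{\ell+2-k}$. Consequently
\begin{equation}\label{chain}
\{\Phi^k,H_F\}=\Phi^{k+1},\qquad \{\Psi^k,H_S\}=\Psi^{k+1},\qquad
\Phi^{\ell+1}=\Psi^{\ell+1}=0 .
\end{equation}
We call $\Phi^k,\Psi^k$ the constraints of the block. At a point where they all
vanish, (\ref{rule}) shows that the block is regular and that $I_k$ is
generated by the constraints with superscripts at most $k$. The $Q^k$ need not
vanish at that point.

In a direct sum of systems, the phase spaces are multiplied, the primary
constraints are joined and the Hamiltonians are added. Consider
$\cB\oplus\cU$, where $\cB$ is a sum of blocks, and suppose that all its ideals
are effective. A block constraint which is not last in its chain commutes with
all primary constraints. By (\ref{dirac}) and induction, every block constraint
therefore lies in some $I_k$ and vanishes at $x_0$. Suppose that
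\begin{equation}\label{sum}
I_j(\cB\oplus\cU)=I_j(\cB)+I_j(\cU),\qquad j\le k,
\end{equation}
as is true for $k=1$. Then the following hold.
\begin{itemize}
\item $I_k(\cU)$ is effective. Indeed, an effective ideal is generated by any
of its elements whose differentials span its conormal space at $x_0$. Choose
such elements, with independent differentials, from the two summands, and then
fix the variables of $\cB$ at their base values.
\item $C(j,k)$ holds for the sum if and only if it holds for $\cU$, because the
bracket matrix is block diagonal and its $\cB$ part is constant.
\item If $C(1,k)$ holds, then (\ref{rule}) extends (\ref{sum}) to $j=k+1$.
\end{itemize}
In particular, removing blocks from a regular system leaves a regular system.
By the same induction, adding blocks whose constraints vanish at the base point
preserves regularity. Types add under these operations.

We shall construct equivalences by means of the relative Darboux theorem
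\cite{AG}, in the following form.

\medskip\noindent
(D) {\it If two phase spaces have equal dimensions, every diffeomorphism $g$
between their primary surfaces that preserves the restricted two-forms extends
to a canonical transformation.}

\medskip\noindent
We recall the proof. By Witt's theorem, $dg(x_0)$ extends to a linear
symplectic map. Extend $g$ to a diffeomorphism $G$ with this differential. The
closed form $\delta=G^*\omega'-\omega$ vanishes at $x_0$ and has zero pull-back
to $\Sigma_1$. The relative Poincar\'e lemma gives $\delta=d\beta$ with
$\beta=0$ at the points of $\Sigma_1$. The flow defined by
$\iota_{X_t}(\omega+t\delta)=-\beta$ fixes $\Sigma_1$ pointwise, and $G$
composed with its time-one map is the required extension.

Thus a system is determined up to equivalence by its dimension and by the
restrictions of $\omega$ and $H$ to $\Sigma_1$.

\lead{Prolongation} Let $\cT$ have phase space $Y$ with coordinates $y$,
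Hamiltonian $H'$, and independent primary constraints $\chi_1,\ldots,\chi_m$.
Add $m$ canonical pairs $(\lambda,\pi)$, declare the $\pi$ to be the only
primary constraints, and put
\begin{equation}\label{prol}
\widehat H=H'(y)+\lambda\cdot\chi(y).
\end{equation}
We call this system the {\it prolongation} $\widehat\cT$, by analogy with the
addition of integrators in control theory. Any base value of $\lambda$ is
allowed.

Replacing $\chi$ by $A(y)\chi$, with $A$ invertible, and $H'$ by
$H'+b(y)\cdot\chi$ amounts to the substitution $\lambda\to A^T\lambda+b$ in
(\ref{prol}). This substitution preserves the two-form on $\pi=0$, which
involves only $y$. By (D), equivalent systems therefore have equivalent
prolongations, at corresponding base points. Prolongation also commutes with
direct sums.

For the blocks we have
\begin{equation}\label{shift}
\widehat{F_\ell}\simeq F_{\ell+1},\qquad
\widehat{S_\ell(B)}\simeq S_{\ell+2}(-B).
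\end{equation}
For odd $\ell$, interchanging the two chains turns $-B$ into $B$. To obtain the
first relation, take $(-\lambda,-\pi)$ as the first canonical pair and raise
the other superscripts by one. For the second, put
\[
\widetilde\Psi^1=-\pi,\qquad \widetilde\Psi^{k+1}=\Psi^k\ \ (1\le k\le\ell),
\qquad \widetilde\Psi^{\ell+2}=(-1)^{\ell-1}B\lambda .
\]
These variables obey (\ref{PBS}) with $\ell+2$ and $-B$. In (\ref{HS}), the two
extreme terms add up to $\lambda\cdot\Psi^1$ and the remaining terms give the
old $H_S$, as required.

\lead{The first step} Take any system, and let $\{\phi_\alpha,\phi_\beta\}$
have rank $2R$ at $x_0$. A constant linear transformation divides the primary
constraints into $(\psi_1,\ldots,\psi_{2R},\chi)$, where at $x_0$ the matrix
$\{\psi,\psi\}$ is invertible and $\{\psi,\chi\}=\{\chi,\chi\}=0$. The surface
$\psi=0$ is symplectic, and its bracket is the Dirac bracket. Let $\cS'$ be the
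system on this surface defined by the restrictions of $\chi$ and $H$. It has
the same primary surface as $\cS$. Hence (D) gives
\begin{equation}\label{step1}
\cS\simeq S_1^{\oplus R}\oplus\cS',\qquad
\{\chi_i,\chi_j\}(x_0)=0\ \mbox{ in }\cS'.
\end{equation}
No rank assumption has been used. If $C(1,1)$ holds for $\cS$, the brackets
$\{\chi_i,\chi_j\}$ vanish on the whole primary surface of $\cS'$.

\lead{The second step} Now take a system for which $\{I_1,I_1\}\subset I_1$,
the ideal $I_2$ is effective, and $C(1,2)$ holds. The two-form on $\Sigma_1$
has constant corank, equal to the number of primary constraints. By Darboux's
theorem for closed forms of constant rank and by (D), we can use canonical
coordinates $(y,v,p_v)$ in which
\[
I_1=(p_v),\qquad H=H(y,v),\qquad I_2=(p_v,\partial_vH).
\]
By (D), every change of coordinates $v\to\tilde v(y,v)$ is realized by an
equivalence.

We have $\partial_vH(x_0)=0$. Apply the Morse lemma with parameters \cite{AGV}
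to a maximal set of $v$-directions on which the Hessian at $x_0$ is
nondegenerate. It supplies a $y$-dependent change $v\to(\sigma,w)$, with
$\sigma(x_0)=0$, after which
\[
H=\frac12\sum_a\epsilon_a\sigma_a^2+K(y,w),\qquad \epsilon_a=\pm1,\qquad
\partial_w^2K(x_0)=0 .
\]
Each $\sigma_a$ gives a block $S_2(\epsilon_a)$, with
$\Psi^1=-\epsilon_ap_{\sigma_a}$ and $\Psi^2=\sigma_a$.

Since $I_2=(p_\sigma,p_w,\sigma,\partial_wK)$ is effective, $(\partial_wK)$ is
the ideal of a submanifold $D$ in the space of $(y,w)$. By $C(1,2)$, the matrix
$\partial_w^2K$ has constant rank on $D$. It vanishes at $x_0$, so it vanishes
on $D$. The fields $\partial/\partial w$ are therefore tangent to $D$. Thus $D$
is given by independent equations $\chi_1(y)=\cdots=\chi_m(y)=0$ which do not
involve $w$.

Put $H'(y)=K(y,w(x_0))$. Since $\partial_wK=0$ on $D$, the difference $K-H'$
vanishes on $D$, and so
\[
K=H'(y)+\lambda(y,w)\cdot\chi(y).
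\]
At $x_0$ we have $d(\partial_wK)=\partial_w\lambda\cdot d\chi$, and these
differentials must span the $d\chi_i$. Hence $\partial_w\lambda$ has rank $m$,
and we can replace $w$ by coordinates $(\lambda,w')$. The Hamiltonian does not
contain $w'$, so each $w'$ gives a block $F_1$. We have obtained
\begin{equation}\label{step2}
\cS\simeq(\mbox{blocks }S_2\mbox{ and }F_1)\oplus\widehat\cT,
\end{equation}
where $\cT$ has coordinates $y$, Hamiltonian $H'$ and primary constraints
$\chi$.

\lead{Iteration} Suppose that all the ideals $I_k$ of $\cS$ are effective and
that $C(k,k)$ and $C(k,k+1)$ hold for every $k$. Regularity is not assumed. Let
$\cT^{[r]}$ denote the $r$-fold prolongation of $\cT$. We shall show that for
every $r\ge0$
\begin{equation}\label{ind}
\cS\simeq\cB_r\oplus\cT_r^{[r]},
\end{equation}
where $\cB_r$ is a sum of blocks. For $r=0$ we take $\cT_0=\cS$.

We first compute the initial stages of $\cT^{[r]}$ for an arbitrary system
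$\cT$ with ideals $J_k$. For $r\ge1$, number the added groups of variables so
that $\pi_1$ is primary. The Hamiltonian is then
\[
H'+\lambda_r\cdot\chi+\sum_{k=1}^{r-1}\lambda_k\cdot\pi_{k+1}.
\]
All the $\pi_k$ and $\chi_i$ commute with $\pi_1$. So $C(1,k)$ holds for
$k\le r+1$, and (\ref{rule}) gives
\begin{gather}
I_k=(\pi_1,\ldots,\pi_k)\quad(k\le r),\qquad
I_{r+1}=(\pi_1,\ldots,\pi_r)+J_1,\label{low}\\
I_{r+2}=I_{r+1}+\Bigl(\{\chi_i,H'\}+\sum_j\{\chi_i,\chi_j\}\lambda_r^j\Bigr).
\label{next}
\end{gather}
If $\{J_1,J_1\}\subset J_1$, the last formula becomes
\begin{equation}\label{next2}
I_{r+2}=(\pi_1,\ldots,\pi_r)+J_2 .
\end{equation}
For $r=0$, (\ref{low}) and (\ref{next2}) are tautologies.

Assume (\ref{ind}) for some $r$. By (\ref{sum}) and (\ref{low}), condition
$C(r+1,r+1)$ for $\cS$ is condition $C(1,1)$ for $\cT_r$. The first step
therefore splits $\cT_r$ into blocks $S_1$ and a system $\cT'$ with
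$\{J_1,J_1\}\subset J_1$. Prolonging $r$ times and using (\ref{shift}), we get
\[
\cS\simeq\cB_r\oplus(\mbox{blocks }S_{2r+1})\oplus(\cT')^{[r]}.
\]
Apply (\ref{sum}), (\ref{low}) and (\ref{next2}) to this decomposition. Since
$I_{r+2}$ is effective, so is the ideal $J_2$ of $\cT'$. Condition
$C(r+1,r+2)$ for $\cS$ is condition $C(1,2)$ for $\cT'$. The second step thus
applies to $\cT'$ and produces a system $\cT_{r+1}$. Prolonging (\ref{step2})
$r$ times gives (\ref{ind}) for $r+1$, with additional blocks $S_{2r+2}$ and
$F_{r+1}$.

As long as $\cT_r$ has a primary constraint, $\cT_{r+1}$ has smaller dimension.
After finitely many iterations $\cT_r$ is unconstrained, and it then coincides
with its prolongations. This proves the implication (d)$\Rightarrow$(a) of our
main result.

\begin{theorem}
For any system the following statements are equivalent.
\begin{itemize}
\item[(a)] The system is equivalent to a direct sum of an unconstrained system
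and blocks $F_\ell$, $S_\ell(B)$ whose constraints vanish at $x_0$.
\item[(b)] There are functions vanishing at $x_0$, with independent
differentials and constant Poisson brackets, such that each $I_k$ is generated
by a subset of them.
\item[(c)] Every $I_k$ is effective, and $C(j,k)$ holds for all $j\le k$.
\item[(d)] Every $I_k$ is effective, and $C(k,k)$ and $C(k,k+1)$ hold for all
$k$.
\end{itemize}
The list of blocks in (a), including the signs $B=\pm1$ for even $\ell$, is
unique. The unconstrained system is unique up to a canonical transformation.
\end{theorem}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) are
immediate, so only uniqueness remains. The numbers of chains are given by
(\ref{type}). The unconstrained system, with coordinates $z$ and Hamiltonian
$h(z)$, is the quotient of the final constraint surface by the null foliation
of its two-form.

To recover the signs, restrict $H$ to the null leaf of $\omega|_{\Sigma_m}$
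through $x_0$. Both the leaf and this restriction are preserved by
equivalences. The coordinates that vary on the leaf are the $Q^k$ with $k\le m$
and the $\Psi^k$ with $k\ge\max(m+1,\ell+1-m)$. All other block constraints
vanish there. A term of (\ref{HS}) survives only if
$\ell+2\ge2\max(m+1,\ell+1-m)$, that is, if $\ell=2m$. On the leaf, therefore,
\[
H=\mathrm{const}+\frac{(-1)^{m-1}}2\sum_{\mathrm{blocks}\ S_{2m}(B)}
B\,(\Psi^{m+1})^2 .
\]
The signature of the Hessian at $x_0$ determines the signs. This completes the
proof.

In the coordinates of Theorem 1, conservation of the $\Psi^\ell$ sets the
multipliers of the $\Psi^1$ to zero. The total Hamiltonian becomes
\begin{equation}\label{HT}
H_T=h(z)+\sum H_F+\sum H_S+u^\alpha\Phi^1_\alpha ,
\end{equation}
where the sums run over the blocks. Relations (\ref{PBS}) and (\ref{chain})
hold identically, and different blocks commute identically. For a first-class
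chain and an arbitrary function $\varepsilon(t)$, put
\[
G=\sum_{k=1}^{\ell}(-1)^{\ell-k}\varepsilon^{(\ell-k)}(t)\,\Phi^k .
\]
This function commutes with all the $\Phi$ and $\Psi$, and it satisfies
$\partial_tG+\{G,H_T\}=(-1)^{\ell-1}\varepsilon^{(\ell)}\Phi^1$. We thus obtain
commuting gauge generators that contain neither second-class constraints nor
multipliers. The general construction of \cite{GT3} involves both.

For quadratic $H$ and linear primary constraints, all the $I_k$ have linear
generators, so (d) holds at the origin. Theorem 1 therefore includes the
time-independent case of the normal form of \cite{GT2}.

\lead{Regular systems} We now ask what follows from regularity alone. For a
regular system the first step can be followed by the second. We can then apply
the first step to the resulting $\cT$, because it needs no rank assumption. By
(\ref{shift}),
\begin{equation}\label{short}
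\cS\simeq(\mbox{blocks }F_1,S_1,S_2,S_3)\oplus\widehat\cT,\qquad
\{\chi_i,\chi_j\}(x_0)=0 .
\end{equation}
The system $\widehat\cT$ is regular. Formulas (\ref{low}) and (\ref{next}) with
$r=1$ show that it has $d_1=d_2=m$ and $\rho_1=\rho_2=\rho_3=0$. Hence it has
$f_1=s_1=s_2=s_3=0$, and all chains of these kinds have been split off. In two
cases we can verify (d) for $\widehat\cT$, using
$d_k=\sum_{\ell\ge k}(f_\ell+s_\ell)$.

Suppose first that $\widehat\cT$ has only first-class chains of length 2. Then
$I_3=I_2$. Differentiating the generators in (\ref{next}) with respect to
$\lambda$ gives $\{\chi_i,\chi_j\}\in I_2$. All the matrices in (d) then vanish
on their surfaces.

Suppose next that $\widehat\cT$ has a single chain, with $f_3=1$ or $s_4=1$.
Then $m=1$. With $\chi'=\{\chi,H'\}$ we have
\[
I_2=(\pi,\chi),\qquad I_3=(\pi,\chi,\chi'),\qquad
I_4=I_3+(\{\chi',H'\}+\lambda\{\chi',\chi\}).
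\]
The matrices in $C(1,1)$, $C(1,2)$ and $C(2,2)$ vanish. If $f_3=1$, then
$I_4=I_3$. So $\{\chi',\chi\}\in I_3$, and the remaining matrices vanish on
$\Sigma_3$. If $s_4=1$, then $\rho_4=1$, so $\{\chi',\chi\}(x_0)\ne0$. The
ranks in $C(2,3)$, $C(3,3)$, $C(3,4)$ and $C(4,4)$ are then $1,2,3$ and $4$,
and $I_5=I_4$. In both cases (d) holds.

\lead{Counterexamples} We show that there are no further cases. Let
$\theta,\theta'$ be the two constraints of $F_2$ or $S_2(1)$, and let $E$ be
the Hamiltonian of that block. Then
\[
\{\theta,E\}=\theta',\qquad \{\theta',E\}=0,\qquad \{\theta,\theta'\}=b,\qquad
E=g\theta',
\]
where $b=0$, $g=-Q^1$ for $F_2$, and $b=1$, $g=\theta'/2$ for $S_2(1)$. Let
$\eta,\eta',\widetilde E,\tilde b$ be the corresponding objects for a second
block. This block may also be $F_1$, in which case
$\eta'=\widetilde E=\tilde b=0$.

Each example is taken at the origin. Its primary constraints $\pi$ are the
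momenta conjugate to its variables $\lambda$. In each, every $I_k$ turns out to
have independent generators which either are free of $\lambda$ or are among the
$\lambda$. So all three examples are regular.

\medskip\noindent
A. Let $H=E+\widetilde E+\lambda_1\theta+\lambda_2(\eta+E)$. Then
$I_2=(\pi,\theta,\eta+E)$, and
\[
\{\theta,H\}=(1+\lambda_2)\theta',\qquad \{\eta+E,H\}=\eta'-\lambda_1\theta' .
\]
Hence $I_3=(\pi,\theta,\theta',\eta,\eta')$, and the procedure ends with
$I_4=I_3+(b\lambda_1,\tilde b\lambda_2)$. There are two chains. One has the
class and length of $F_3$ or $S_4$, and the other those of $F_2$, $F_3$ or
$S_4$. The bracket $\{\theta,\eta+E\}=\theta'$ vanishes at the origin but not
identically on $\Sigma_2$. Thus $C(2,2)$ fails.

\medskip\noindent
B. Add a canonical pair $(q,p)$ to the first block, and let
$H=(1+q^2/2)E+q\theta+\lambda p$. Then $I_2=(\pi,p)$,
$I_3=I_2+(\theta+qE)$, and
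\[
\{\theta+qE,H\}=(1-q^2/2+\lambda g)\,\theta' .
\]
Hence $I_4=(\pi,p,\theta,\theta')$ and $I_5=I_4+(bq)$, and the procedure ends
with $I_6=I_5+(b\lambda)$. There is one chain, with $f_4=1$ if $b=0$ and
$s_6=1$ if $b=1$. Since $\{\theta+qE,p\}=E$, condition $C(3,3)$ fails.

\medskip\noindent
C. Take canonical pairs $(q_1,p_1)$, $(q_2,p_2)$, $(x,p_x)$, and let
\[
H=\lambda_1p_1+\lambda_2p_2+q_1x+q_2p_x+q_1^3/3 .
\]
Then $I_2=(\pi,p_1,p_2)$ and $I_3=I_2+(x+q_1^2,\,p_x)$. The brackets of the
last two generators with $H$ are $q_2+2q_1\lambda_1$ and $-q_1$. Hence
$I_4=I_2+(x,p_x,q_1,q_2)$, and the procedure ends with
$I_5=I_4+(\lambda_1,\lambda_2)$. This is a doubled chain with $s_5=2$. Since
$\{x+q_1^2,p_1\}=2q_1$, condition $C(2,3)$ fails. Every $C(k,k)$ holds here,
with ranks $0,0,2,6,10$. So the conditions $C(k,k+1)$ cannot be omitted from
Theorem 1, even for regular systems.

\medskip
Longer chains are obtained by prolongation. Let $\cT$ be regular, with ideals
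$J_k$ and surfaces $Z_k$, and let $dH'=0$ at its base point. The examples have
this property. It passes to $\widehat\cT$ if we take the base value
$\lambda=0$, and it ensures that every bracket with $\widehat H$ vanishes at
the base point. Let $(n^{(k)}_\mu,e^{(k)}_a)$ be generators of $J_k$ as in
(\ref{rule}), with none for $k=0$. We claim that the ideals of $\widehat\cT$
are
\begin{equation}\label{hatI}
\widehat I_{k+2}=(\pi)+J_{k+1}+(\{e^{(k)}_a,\widehat H\}),\qquad k\ge0 .
\end{equation}
For $k=0$ this is (\ref{low}). Assume it for some $k$. The matrix
$\partial_\lambda\{e^{(k)}_a,\widehat H\}=\{e^{(k)}_a,\chi\}$ has $\rho_k$
independent rows, while the other generators do not contain $\lambda$. Hence
$\widehat I_{k+2}$ is effective, $C(1,k+2)$ holds, and (\ref{rule}) gives
\[
\widehat I_{k+3}=(\pi)+J_{k+1}+(\{J_{k+1},\widehat H\}).
\]
Modulo $J_{k+1}$ we have $\{n^{(k+1)}_\mu,\widehat H\}=\{n^{(k+1)}_\mu,H'\}$.
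This proves (\ref{hatI}) for $k+1$.

Thus $\widehat\cT$ is regular, with $\hat c_{k+2}=m+c_{k+1}+\rho_k$ and
$\hat\rho_{k+2}=\rho_k$. By (\ref{type}),
\[
\hat f_{k+1}=f_k,\qquad \hat s_{k+2}=s_k,\qquad
\hat f_1=\hat s_1=\hat s_2=0 .
\]
A failure of the rank conditions is inherited too. In any system the rank in
$C(j,k)$ equals $c_j-\dim(T\Sigma_j^\perp\cap T\Sigma_k)$, where $\perp$
denotes the symplectic orthogonal. So $C(j,k)$ says that the pairing $\omega$
on $T\Sigma_j\times T\Sigma_k$ has constant rank along $\Sigma_k$. By
(\ref{hatI}), each projection $\widehat\Sigma_{k+1}\to Z_k$ is a submersion,
and the two-form on $\pi=0$ is pulled back from $Y$. Hence $C(j+1,k+1)$ for
$\widehat\cT$ is equivalent to $C(j,k)$ for $\cT$.

Repeated prolongation of B and C now gives regular systems violating (c). They
consist of one first-class chain of any length $\ell\ge4$, or of one single or
doubled second-class chain of any length $\ell\ge5$. We arrive at the following
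classification.

\begin{theorem}
In every regular system, all first-class chains of length 1 and all
second-class chains of length at most 3 split off as blocks.

Let $f_\ell,s_\ell$ be nonnegative integers, almost all zero, with $s_\ell$
even for odd $\ell$. Every regular system of this type has the normal form of
Theorem 1 if and only if one of the following holds.
\begin{itemize}
\item[(i)] All first-class chains have length at most 2, and all second-class
chains have length at most 3.
\item[(ii)] All first-class chains have length at most 3, all second-class
chains have length at most 4, $f_2=0$, and $f_3+s_4=1$.
\end{itemize}
\end{theorem}

The first assertion is (\ref{short}), and the sufficiency of (i) and (ii) was
verified immediately after it. For necessity, take a type satisfying neither.
If it has a first-class chain of length at least 4 or a second-class chain of
length at least 5, start with a suitable prolongation of B or C. Otherwise
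$f_3+s_4\ge1$ and $f_2+f_3+s_4\ge2$, and we start with a suitable version of A.
Add blocks to supply the remaining chains. The result is a regular system of
the given type that violates (c).

The examples also occur in Lagrangian theories. Regard all coordinates of
$\Sigma_1$ as configuration variables and take $L=\sum p\,\dot q-H$, where the
sum runs over all canonical pairs other than $(\lambda,\pi)$. The primary
surface of $L$ is a copy of $\Sigma_1$, with the same two-form and Hamiltonian.
By (D), the resulting system is the given example together with blocks $S_1$.

\section{Conclusion}
We have characterized the systems for which the canonical set of constraints of
\cite{CGS,GT1} can be made exact without mixing the stages of the Dirac
procedure. Once the constraints are effective, it is necessary and sufficient
that the matrices $\{I_k,I_k\}$ and $\{I_{k-1},I_k\}$ have constant rank on
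each surface $\Sigma_k$. This test uses the constraints as the procedure
delivers them, and no canonical transformation has to be found in order to
apply it. When it is satisfied, the total Hamiltonian has the form (\ref{HT}),
and all the nonlinearity of the equations of motion resides in the physical
Hamiltonian $h$.

For regular systems the test is unnecessary precisely for the types in
Theorem 2. These include all systems with only primary and secondary
constraints, and all purely second-class systems with at most three stages. For
every other type there is a regular system in which the weak relations cannot
be strengthened in this way. One first-class chain of length 2 together with
one second-class chain of length 4 already gives such a system.

The results are local in phase space and concern time-independent systems with
finitely many degrees of freedom. We make no claim about the global existence
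of the coordinates, or about their spatial locality in field theory.

\end{document}
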